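\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\Al}{\mathbb A^{(\lambda)}}
\newcommand{\Am}{\mathbb A^{(\mu)}}
\newcommand{\bl}{\boldsymbol}
\newcommand{\wh}{\widehat}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Inequivalence of reducing sub-modules]{Inequivalence of the reducing
sub-modules of the Bergman module $\mathbb A^{(\lambda)}(\mathbb D^n)$:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the ring of symmetric polynomials, the weighted Bergman module
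$\Al(\D^n)$, $\lambda>0$, has one reducing sub-module for each partition
$\bl p$ of $n$. Biswas, Ghosh, Misra and Shyam Roy proved that this
sub-module is locally free of rank $\chi_{\bl p}(1)^2$, and that the symmetric
and anti-symmetric sub-modules, both of rank one, are inequivalent. We give
short elementary proofs. The rank is found by diagonalizing commuting
operators. The inequivalence holds because $\sum z_i^2$ and
$\sum_{i<j}z_iz_j$ are orthogonal, while their products with the Vandermonde
determinant are not. A separate argument shows that the equivalence class of
each of the sub-modules determines both $\bl p$ and $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and $\lambda>0$. The weighted Bergman space $\Al=\Al(\D^n)$ is the
Hilbert space of holomorphic functions on the polydisc with reproducing kernel
$K_{\bl w}(\bl z)=\prod_{i=1}^n(1-z_i\bar w_i)^{-\lambda}$. The monomials form
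an orthogonal basis of it, with
$\|\bl z^{\bl m}\|^2=\prod_i m_i!/(\lambda)_{m_i}$, and the operator $M_f$ of
multiplication by a polynomial $f$ is bounded. We regard $\Al$ as a Hilbert
module over $\C[\bl z]^{\Sn}=\C[s_1,\dots,s_n]$, where $s_k$ is the $k$-th
elementary symmetric polynomial. Two such modules are \emph{equivalent} if
there is a unitary module map between them.

The symmetric group $\Sn$ permutes the coordinates. It acts on $\Al$ by the
unitary module maps $R_\sigma f=f\circ\sigma^{-1}$, and
$R_\sigma K_{\bl w}=K_{\sigma\cdot\bl w}$. For a partition $\bl p$ of $n$, let
$(\pi_{\bl p}^{ij})$ be the corresponding irreducible unitary matrix
representation, let $\chi_{\bl p}$ be its character, and put
\[
\PP_{\bl p}^{ij}=\frac{\chi_{\bl p}(1)}{n!}\sum_{\sigma\in\Sn}
\pi_{\bl p}^{ji}(\sigma^{-1})R_\sigma,
\qquad
\PP_{\bl p}=\sum_{i=1}^{\chi_{\bl p}(1)}\PP_{\bl p}^{ii}.
\]
We need one textbook fact, valid for a unitary representation of any finite
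group \cite[\S\S2.7, 6.2]{Se}: the operators $\PP_{\bl p}^{ij}$, of which there
are $n!$, have the same linear span as the $R_\sigma$, and
\begin{equation}\label{units}
\PP_{\bl p}^{ij}\PP_{\bl q}^{kl}=\delta_{\bl p\bl q}\delta_{jk}\PP_{\bl p}^{il},
\qquad (\PP_{\bl p}^{ij})^*=\PP_{\bl p}^{ji},
\qquad \sum_{\bl p\,\vdash n}\PP_{\bl p}=I.
\end{equation}
Hence there are orthogonal decompositions into reducing sub-modules
\[
\Al=\bigoplus_{\bl p\,\vdash n}\PP_{\bl p}\Al
=\bigoplus_{\bl p\,\vdash n}\bigoplus_{i=1}^{\chi_{\bl p}(1)}\PP_{\bl p}^{ii}\Al .
\]
The partitions $(n)$ and $(1,\dots,1)$ give the sub-modules $\Al_{\rm sym}$ and
$\Al_{\rm anti}$ of symmetric and anti-symmetric functions.

Biswas, Ghosh, Misra and Shyam Roy \cite{BGMS} asked which of these summands
are equivalent, and whether the finer ones are minimal. Their main result
consists of the following assertions
\cite[Corollary 2.15, Theorems 4.1 and 4.5, Remark 4.19]{BGMS}.
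\begin{enumerate}
\item Away from the discriminant, $\PP_{\bl p}\Al$ and $\PP_{\bl p}^{ii}\Al$
are locally free of ranks $\chi_{\bl p}(1)^2$ and $\chi_{\bl p}(1)$.
\item Summands belonging to partitions with
$\chi_{\bl p}(1)\neq\chi_{\bl q}(1)$ are inequivalent.
\item $\Al_{\rm sym}$ and $\Am_{\rm anti}$ are inequivalent for all
$\lambda,\mu>0$.
\end{enumerate}
In particular, the three summands $\PP_{\bl p}\Al(\D^3)$ are mutually
inequivalent.

The purpose of this note is to prove all of this directly; see Theorems
\ref{free}, \ref{rank} and \ref{main} and Corollary \ref{three}. In
\cite{BGMS}, the proof of (1) uses the freeness of $\C[\bl z]$ and of its
isotypic components over $\C[\bl z]^{\Sn}$, Galois theory, and the evaluation
of an $n!\times n!$ determinant. We use instead the fact that each $z_i$ is a
root of $\prod_j(t-z_j)$. For (3), \cite{BGMS} transfers both modules to the
symmetrized polydisc, expands their kernels in Schur and monomial symmetric
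functions, and compares coefficients by means of the Curto--Salinas theorem on
normalized kernels \cite{CS}. We keep the underlying idea of normalizing at the
origin, but then only ask whether one inner product vanishes. No kernel is
expanded, and the values of $\lambda$ and $\mu$ play no role.

There has been further work on these modules. Biswas, Datta, Ghosh and Shyam
Roy \cite{BDGS} extended (1) and (2) to pseudoreflection groups, and across the
discriminant, through an analytic Chevalley--Shephard--Todd theorem. Biswas,
Ghosh, Narayanan and Shyam Roy state in the introduction of \cite{BGNS} that,
for $\lambda\geq1$, summands belonging to distinct partitions are inequivalent
and not even similar. We do not treat similarity, and we use no result of these
papers.

Section \ref{sec:min} is a supplement, and is not needed for (1)--(3). It
answers the equivalence and minimality questions of \cite{BGMS} for all
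$\lambda>0$, using the single operator $M_{s_1}$; see Corollary \ref{class}.

\section{Locally free Hilbert modules}

Write $\bl s=(s_1,\dots,s_n)$, $\mathbb G_n=\bl s(\D^n)$,
$\Delta(\bl z)=\prod_{i<j}(z_i-z_j)$ and
$\mathcal Z=\{\bl z\in\D^n:\Delta(\bl z)=0\}$. We recall the notion used in
\cite{BGMS}.

\begin{defn}
The fibre at $\bl u\in\C^n$ of a Hilbert module $\mathcal M$ over
$\C[\bl z]^{\Sn}$ is
\[
\mathcal M(\bl u)=\mathcal M\ominus\sum_{k=1}^n(s_k-u_k)\mathcal M
=\bigcap_{k=1}^n\ker(M_{s_k}-u_k)^*.
\]
The module is locally free of rank $r$ on an open set if, near each point of
the set, there are $r$ anti-holomorphic $\mathcal M$-valued functions whose
values at $\bl u$ form a basis of $\mathcal M(\bl u)$.
\end{defn}

The fibre is the usual model of the module tensor product
$\mathcal M\otimes_{\C[\bl z]^{\Sn}}\C_{\bl u}$. If an orthogonal projection
$P$ is a module map, then the fibre of $P\mathcal M$ is $P(\mathcal M(\bl u))$.

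\begin{thm}\label{free}
On $\mathbb G_n\setminus\bl s(\mathcal Z)$, the modules $\Al$,
$\PP_{\bl p}\Al$ and $\PP_{\bl p}^{ii}\Al$ are locally free of ranks $n!$,
$\chi_{\bl p}(1)^2$ and $\chi_{\bl p}(1)$, respectively.
\end{thm}

We first identify the fibre of $\Al$. This is \cite[Lemma 2.8]{BGMS}, with a
different proof.

\begin{lem}\label{fibre}
If $\bl w\in\D^n\setminus\mathcal Z$, then the vectors $K_{\sigma\cdot\bl w}$,
$\sigma\in\Sn$, form a basis of the fibre $F$ of $\Al$ at $\bl s(\bl w)$.
\end{lem}

\begin{proof}
These vectors lie in $F$. They are linearly independent, being joint
eigenvectors of $M_{z_1}^*,\dots,M_{z_n}^*$ for distinct joint eigenvalues.

Each $M_{z_i}^*$ leaves $F$ invariant. With $s_0=1$, we have
$\sum_k(-1)^kz_i^{n-k}s_k(\bl z)=0$, and $M_{s_k}^*=\overline{s_k(\bl w)}$ on
$F$. Therefore
\[
\prod_{j=1}^n(M_{z_i}^*-\bar w_j)
=\sum_{k=0}^n(-1)^k(M_{z_i}^*)^{n-k}M_{s_k}^*=0\quad\text{on }F.
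\]
Thus the commuting operators $M_{z_i}^*|_F$ are annihilated by a polynomial
with simple roots, so their joint eigenvectors span $F$. Let $f\in F$ be one of
them, say $M_{z_i}^*f=\bar v_if$. Then $\bl s(\bl v)=\bl s(\bl w)$, so $\bl v$
is a permutation of $\bl w$. Also
$\inner{\bl z^{\bl m}}{f}=\bl v^{\bl m}\inner{1}{f}$ for all $\bl m$, so $f$ is
a multiple of $K_{\bl v}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
The $n!$ vectors $\PP_{\bl p}^{ij}K_{\bl w}$ have the same span as the vectors
$R_\sigma K_{\bl w}$, so they too form a basis of $F$. By \eqref{units},
$\PP_{\bl p}^{ii}$ fixes the $\chi_{\bl p}(1)$ basis vectors with the given
$\bl p$ and $i$, and kills the others. Likewise $\PP_{\bl p}$ fixes the
$\chi_{\bl p}(1)^2$ basis vectors with the given $\bl p$, and kills the others.
This gives bases of all the fibres. They are locally anti-holomorphic in
$\bl u=\bl s(\bl w)$, because $K_{\bl w}$ is anti-holomorphic in $\bl w$ and
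simple roots of a polynomial depend holomorphically on its coefficients.
\end{proof}

\section{Inequivalence}

A unitary module map carries each fibre onto the corresponding fibre. Theorem
\ref{free} therefore has the following immediate consequence.

\begin{thm}\label{rank}
Let $\lambda,\mu>0$ and $\chi_{\bl p}(1)\neq\chi_{\bl q}(1)$. Then
$\PP_{\bl p}\Al$ is not equivalent to $\PP_{\bl q}\Am$, and
$\PP_{\bl p}^{ii}\Al$ is not equivalent to $\PP_{\bl q}^{jj}\Am$ for any $i,j$.
\end{thm}

The two summands of rank one need another argument.

\begin{thm}\label{main}
For all $\lambda,\mu>0$ and $n\geq2$, the modules $\Al_{\rm sym}$ and
$\Am_{\rm anti}$ are inequivalent.
\end{thm}

Put $\psi=z_1^2+\dots+z_n^2$. The two identities in the next proof are the
simplest cases of the Pieri and Murnaghan--Nakayama rules
\cite[Chapter I]{Mac}; we verify them directly.

\begin{lem}\label{orth}
In every weighted Bergman space, $\inner{\psi}{s_2}=0$ and
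$\inner{\psi\Delta}{s_2\Delta}\neq0$.
\end{lem}

\begin{proof}
The polynomials $\psi$ and $s_2$ have no monomial in common, so they are
orthogonal. Let
$a_{\bl m}=\sum_\sigma\operatorname{sgn}(\sigma)R_\sigma\bl z^{\bl m}
=\det(z_i^{m_j})$. Then $\Delta=a_{\bl\delta}$ for $\bl\delta=(n-1,\dots,1,0)$,
and a symmetric polynomial $f=\sum c_{\bl m}\bl z^{\bl m}$ satisfies
$f\Delta=\sum c_{\bl m}a_{\bl\delta+\bl m}$. Terms whose index has a repeated
entry vanish. For $f=s_2$ this leaves only the contribution of $z_1z_2$, and
for $f=\psi$ only those of $z_1^2$ and $z_2^2$. Hence
\[
s_2\Delta=a_{(n,\,n-1,\,\dots)},\qquad
\psi\Delta=a_{(n+1,\,n-2,\,\dots)}+a_{(n-1,\,n,\,\dots)}
=a_{(n+1,\,n-2,\,\dots)}-s_2\Delta,
\]
where the dots stand for the last $n-2$ entries of $\bl\delta$. Every monomial
of $a_{(n+1,n-2,\dots)}$ has an exponent $n+1$, and no monomial of $s_2\Delta$
does. So $\inner{\psi\Delta}{s_2\Delta}=-\|s_2\Delta\|^2\neq0$.
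\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $U:\Am_{\rm anti}\to\Al_{\rm sym}$ is a unitary module map, and
let $h$ be a homogeneous component of $U\Delta$ of positive degree. It is a
symmetric polynomial, so
\[
\|h\|^2=\inner{U\Delta}{h}=\inner{\Delta}{h\,U^{-1}1}.
\]
A monomial occurring in the anti-symmetric function $U^{-1}1$ has distinct
exponents, and hence degree at least $\binom n2=\deg\Delta$. All monomials of
$h\,U^{-1}1$ thus have degree greater than $\deg\Delta$, and so $h=0$.
Therefore $U\Delta$ is a constant $c$, and
\[
\inner{\psi\Delta}{s_2\Delta}=\inner{U(\psi\Delta)}{U(s_2\Delta)}
=|c|^2\inner{\psi}{s_2}.
\]
This contradicts Lemma \ref{orth}.
\end{proof}

\begin{cor}\label{three}
The three summands $\PP_{\bl p}\Al(\D^3)$, $\bl p\vdash3$, are mutually
inequivalent.
\end{cor}

\begin{proof}
The partitions $(3)$, $(2,1)$ and $(1,1,1)$ have $\chi_{\bl p}(1)=1,2,1$. Apply
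Theorems \ref{rank} and \ref{main}.
\end{proof}

\begin{rem}
The norms of the monomials were never used. Theorem \ref{main} and its proof
remain valid if $\Al$ and $\Am$ are replaced by any two reproducing kernel
Hilbert modules of holomorphic functions on $\D^n$ in which the monomials form
an orthogonal basis.
\end{rem}

\section{Minimal reducing sub-modules}\label{sec:min}

The classification of the remaining summands rests on the following theorem.

\begin{thm}\label{comm}
Let $T:\Al\to\Am$ be a bounded operator with $TM_{s_1}=M_{s_1}T$ and
$TM_{s_1}^*=M_{s_1}^*T$. If $\lambda\neq\mu$, then $T=0$. If $\lambda=\mu$,
then $T$ is a linear combination of the $R_\sigma$.
\end{thm}

For $n=2$, the reducing subspaces of $M_{z_1+z_2}$ were studied by Dan and
Huang \cite{DH} on the Bergman space, and by Guo and Wang \cite{GW} for more
general weighted shifts. The idea of using the self-commutator comes from that
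line of work. For $\lambda=\mu=2$, with the whole tuple
$(M_{s_1},\dots,M_{s_n})$ in place of $M_{s_1}$, the theorem is a case of the
results of Huang and Zheng on proper maps \cite{HZ}. The last step of our proof
is a standard argument for Schur--Weyl duality.

Use the normalized monomials to identify each $\Al$ with
$(\ell^2)^{\otimes n}$. Let $e_0,e_1,\dots$ be the standard basis of $\ell^2$,
and let $E_{jk}=\inner{\cdot}{e_k}e_j$. For a bounded operator $X$ on $\ell^2$,
put
\[
\wh X=X\otimes I\otimes\dots\otimes I+\dots+I\otimes\dots\otimes I\otimes X.
\]
The linear map $X\mapsto\wh X$ preserves adjoints, commutators and weak limits
of sequences, and $\wh X$ commutes with every $R_\sigma$. On $\Al$ we have
$M_{s_1}=\wh{S_\lambda}$, where $S_\lambda e_j=\omega_je_{j+1}$ and
$\omega_j=\sqrt{(j+1)/(j+\lambda)}$.

\begin{lem}\label{limit}
Put $D=[S_\lambda^*,S_\lambda]$, $X_0(\lambda)=S_\lambda$,
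$X_{r+1}(\lambda)=[X_r(\lambda),D]$ and
$c_\lambda=\frac{2}{\lambda(\lambda+1)}$. Then
$c_\lambda^{-r}X_r(\lambda)\to\lambda^{-1/2}E_{10}$ in norm.
\end{lem}

\begin{proof}
The operator $D$ is diagonal, with entries $d_0=1/\lambda$ and
$d_j=\frac{\lambda-1}{(j+\lambda-1)(j+\lambda)}$ for $j\geq1$. So
$X_r(\lambda)$ is the weighted shift with weights $(d_j-d_{j+1})^r\omega_j$.
Now $d_0-d_1=c_\lambda$, while for $j\geq1$
\[
|d_j-d_{j+1}|=\frac{2|\lambda-1|}{(j+\lambda-1)(j+\lambda)(j+\lambda+1)}
\leq\frac{|\lambda-1|}{\lambda+2}\,c_\lambda .
\]
Since $|\lambda-1|<\lambda+2$, only the weight $\omega_0=\lambda^{-1/2}$
survives in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comm}]
Passing to $T^*$ if necessary, assume that $\lambda\leq\mu$. Put
$\varepsilon=1$ if $\lambda=\mu$, and $\varepsilon=0$ otherwise. The pairs
$(X,Y)$ with $T\wh X=\wh YT$ and $T\wh X^*=\wh Y^*T$ form a linear space
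$\mathfrak g$ that is closed under adjoints, commutators and weak limits of
sequences. It contains $(S_\lambda,S_\mu)$, and hence the pairs
$c_\lambda^{-r}(X_r(\lambda),X_r(\mu))$. As $c_\mu<c_\lambda$ when
$\lambda<\mu$, Lemma \ref{limit} gives
$(E_{10},\varepsilon E_{10})\in\mathfrak g$.

The space of all $X$ with $(X,\varepsilon X)\in\mathfrak g$ has the same closure
properties, since $\varepsilon^2=\varepsilon$. It is also stable under
$X\mapsto[S_\lambda,X]$, since $\varepsilon S_\mu=\varepsilon S_\lambda$. From
$[S_\lambda,E_{k0}]=\omega_kE_{k+1,0}$, we see that it contains $E_{k0}$ and
$E_{0k}$ for all $k\geq1$. It then contains
$[E_{j0},E_{0k}]=E_{jk}-\delta_{jk}E_{00}$ for $j,k\geq1$, and also $E_{00}$,
because $E_{kk}\to0$ weakly. Thus
\begin{equation}\label{inter}
T\wh E_{jk}=\varepsilon\wh E_{jk}T\qquad(j,k\geq0).
\end{equation}

Let $v=e_0\otimes\dots\otimes e_{n-1}$. For any $\bl m$, and $N$ larger than
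$n$ and all the $m_i$,
\[
\wh E_{m_1,N+1}\cdots\wh E_{m_n,N+n}\,
\wh E_{N+1,0}\cdots\wh E_{N+n,n-1}\,v
=e_{m_1}\otimes\dots\otimes e_{m_n}.
\]
Hence a bounded operator that satisfies \eqref{inter} and kills $v$ is zero. If
$\varepsilon=0$, then $Tv=T\wh E_{00}v=0$, so $T=0$. If $\varepsilon=1$, then
$Tv$ is fixed by $\wh E_{00},\dots,\wh E_{n-1,n-1}$, as $v$ is. The operator
$\wh E_{jj}$ multiplies a basis tensor by the number of its factors equal to
$e_j$. So $Tv=Av$ for some linear combination $A$ of the $R_\sigma$. Now $T-A$
satisfies \eqref{inter} and kills $v$, whence $T=A$.
\end{proof}

\begin{cor}\label{class}
Let $\lambda,\mu>0$, and let $\bl p,\bl q$ be partitions of $n$.
\begin{enumerate}
\item[(a)] $\PP_{\bl p}\Al$ and $\PP_{\bl q}\Am$ are equivalent if and only if
$\lambda=\mu$ and $\bl p=\bl q$.
\item[(b)] For any $i,j$, the same criterion holds for $\PP_{\bl p}^{ii}\Al$
and $\PP_{\bl q}^{jj}\Am$.
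\item[(c)] Each $\PP_{\bl p}^{ii}\Al$ is a minimal reducing sub-module.
\end{enumerate}
\end{cor}

\begin{proof}
The summands are non-zero by Theorem \ref{free}. Extend a unitary module map as
in (a) or (b) by zero to an operator $T:\Al\to\Am$. Since the summands are
reducing, Theorem \ref{comm} applies to $T$. As $T\neq0$, we get $\lambda=\mu$,
and $T$ commutes with $\PP_{\bl p}$. Then
$T=\PP_{\bl q}T\PP_{\bl p}=\PP_{\bl q}\PP_{\bl p}T$ forces $\bl p=\bl q$.
Conversely, by \eqref{units}, $\PP_{\bl p}^{ji}$ is a unitary module map from
$\PP_{\bl p}^{ii}\Al$ onto $\PP_{\bl p}^{jj}\Al$; this equivalence is known,
see \cite{BGNS}.

For (c), let $Q$ be the projection onto a reducing sub-module of
$\PP_{\bl p}^{ii}\Al$. By Theorem \ref{comm}, $Q$ is a linear combination of
the $\PP_{\bl q}^{kl}$. So $Q=\PP_{\bl p}^{ii}Q\PP_{\bl p}^{ii}$ is a multiple
of $\PP_{\bl p}^{ii}$, by \eqref{units}.
\end{proof}

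\begin{thebibliography}{99}

\bibitem{BDGS} S. Biswas, S. Datta, G. Ghosh and S. Shyam Roy, \emph{Reducing
submodules of Hilbert modules and Chevalley--Shephard--Todd theorem},
arXiv:1811.06205.

\bibitem{BGMS} S. Biswas, G. Ghosh, G. Misra and S. Shyam Roy, \emph{Reducing
sub-modules of the Bergman module $\mathbb A^{(\lambda)}(\mathbb D^n)$ under
the action of the symmetric group}, arXiv:1707.02956 (2017). Our references are
to this version. See also \emph{On reducing submodules of Hilbert modules with
$\mathfrak S_n$-invariant kernels}, J. Funct. Anal. \textbf{276} (2019).

\bibitem{BGNS} S. Biswas, G. Ghosh, E. K. Narayanan and S. Shyam Roy,
\emph{Contractive Hilbert modules on quotient domains}, arXiv:2409.11101.

\bibitem{CS} R. E. Curto and N. Salinas, \emph{Generalized Bergman kernels and
the Cowen--Douglas theory}, Amer. J. Math. \textbf{106} (1984), 447--488.

\bibitem{DH} H. Dan and H. Huang, \emph{Multiplication operators defined by a
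class of polynomials on $L^2_a(\mathbb D^2)$}, arXiv:1404.5414.

\bibitem{GW} K. Guo and X. Wang, \emph{Reducing subspaces of tensor products of
weighted shifts}, Sci. China Math. \textbf{59} (2016).

\bibitem{HZ} H. Huang and D. Zheng, \emph{Multiplication operators on the
Bergman space of bounded domains in $\mathbb C^d$}, preprint, 2015.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{Se} J.-P. Serre, \emph{Linear Representations of Finite Groups},
Graduate Texts in Mathematics 42, Springer, 1977.

\end{thebibliography}
\end{document}
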